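# Testing the manifold hypothesis: sharp sample bounds and computational complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Mitter and Narayanan showed how to test, up to constant factors, whether a distribution on the unit ball of a Hilbert space has mean squared distance at most $\epsilon$ from some $d$-dimensional manifold of volume at most $V$ and reach at least $\tau$. For fixed $V$ and $\tau$, their test uses about $\epsilon^{-2-d/2}$ samples and time exponential in that number. We give a test with error probability $\delta$ that uses
$$O\Big(\frac{V}{\tau^d\epsilon}+\frac{V}{\tau^{d/2}\epsilon^{d/4}}+\frac{\ln(1/\delta)}{\epsilon}\Big)$$
samples, returns a manifold when it accepts, and runs in polynomial time for fixed $V$ and $\tau$. The sample size is optimal up to a constant among tests that return a manifold, and up to one logarithm among all tests. For $d\ge6$, the time cannot also be polynomial in $V$ and $1/\tau$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We also determine, up to logarithms, the sample complexity of fitting a manifold with additive error $\epsilon$.

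## 1. Introduction

Manifold learning starts from the premise that high dimensional data are concentrated near a manifold of low dimension. Fefferman, Mitter and Narayanan [FMN] showed that this premise can be checked from samples, with no model for the noise and no bound on the ambient dimension. Their test uses on the order of
$$n_0=\frac{N_p\ln^4(N_p/\epsilon)+\ln(1/\delta)}{\epsilon^2},\qquad N_p=V\big(\tau^{-d}+(\tau\epsilon)^{-d/2}\big),$$
samples and $\exp(CV\tau^{-d}n_0\ln\tau^{-1})$ arithmetic operations. Their Theorem 1 shows that the same number of samples suffices to fit a manifold with additive error $\epsilon$. To our knowledge these are still the best bounds in this generality. Narayanan and Mitter [NM] proved a lower bound for fitting with constant error.

Faster rates are known under assumptions on the distribution. If it has a density on a manifold, $k$-flats achieve mean squared error $O(n^{-2/(d+4)})$ [CPR]. If the density is bounded below, the manifold can be recovered within Hausdorff distance $O((\ln n/n)^{2/d})$ [GPVW, AL]. Gaussian noise is treated in [FILN], and an algebraic version of the testing problem in [T]. We make no assumption on the distribution.

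The statistical question is how many samples a test needs. We answer it with a multiplicative comparison of true and empirical loss, proved by counting badly fitted points one scale at a time.

The algorithmic question is how long a test must run. We search for a parametrizing manifold in a space of logarithmic dimension, and then map it to the data by a convex program. We also show that orientability is an obstruction to a fully polynomial algorithm.

### 1.1. Definitions

Fix $d\ge1$ and a separable real Hilbert space $\mathcal H$ of known, possibly infinite, dimension greater than $d$. A *manifold* is a nonempty compact $d$-dimensional $C^2$ submanifold without boundary. As in [FMN], it need not be connected. Let $\mathcal G=\mathcal G(V,\tau)$ be the class of manifolds in the unit ball with volume at most $V$ and reach at least $\tau$. For a probability measure $\mathcal P$ on the unit ball, put
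$$\mathcal L(M,\mathcal P)=\int\mathbf d(x,M)^2\,d\mathcal P(x).$$
We write $\mathcal P_n$ for the empirical measure of $n$ independent samples. Throughout, $\epsilon,\tau\in(0,1)$, $\delta\in(0,1/4]$, and
$$k=\frac V{\tau^d},\qquad N=k\Big(\frac{\tau^2}{\epsilon}\Big)^{d/4},\qquad S=S(\epsilon)=\frac k\epsilon+N .$$
We assume $k\ge2$. This affects only constants, because $\mathcal G$ is empty when $k$ is small.

**Definition.** A *test with gap $A\ge1$* does the following with probability at least $1-\delta$, for every $\mathcal P$.

1. It accepts if some $M\in\mathcal G(V,\tau)$ has $\mathcal L(M,\mathcal P)\le\epsilon$.
2. It rejects if no $M\in\mathcal G(AV,\tau/A)$ has $\mathcal L(M,\mathcal P)\le A\epsilon$.

The test is *constructive* if, on the same event, acceptance comes with a manifold $M\in\mathcal G(AV,\tau/A)$ satisfying $\mathcal L(M,\mathcal P)\le A\epsilon$.

A test whose gap depends only on $d$ solves the problem of [FMN]. Our algorithm reads the data through inner products, and uses real arithmetic, square roots and Gaussian random numbers.

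### 1.2. Results

**Theorem 1.** *There is a constructive test with gap $C=C(d)$ that uses*
$$n=\big\lceil C\big(S+\epsilon^{-1}\ln(1/\delta)\big)\big\rceil$$
*samples, $O(n^2)$ inner products, and $\exp\big(Ck\,\ln n\,\ln(2/\tau)\big)$ operations.*

For fixed $V,\tau,\delta$, the sample size falls from about $\epsilon^{-2-d/2}$ to $\epsilon^{-\max(1,d/4)}$. In the exponent of the running time, the sample size is replaced by its logarithm.

**Theorem 2.** *Let $\dim\mathcal H=\infty$ and $A\ge1$. There are $c,C>0$, depending only on $d$ and $A$, such that the following holds for $\epsilon,\tau\le c$ and $k\ge C$. Every constructive test with gap $A$ needs $c(S+\epsilon^{-1}\ln(1/\delta))$ samples. Every test with gap $A$ needs $c(S/\ln S+\epsilon^{-1}\ln(1/\delta))$ samples.*

**Theorem 3.** *Let $T=S(\epsilon^2)=k\epsilon^{-2}+V(\tau\epsilon)^{-d/2}$. Put $\Xi=1$ if $d\ne4$, and $\Xi=\ln^3(3+\tau/\epsilon)$ if $d=4$. There are $c,C>0$, depending only on $d$, such that:*

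*(a) If $n\ge C(\Xi\,T\ln^3T+\epsilon^{-2}\ln(1/\delta))$, then with probability at least $1-\delta$,*
$$\sup_{M\in\mathcal G}|\mathcal L(M,\mathcal P_n)-\mathcal L(M,\mathcal P)|\le\epsilon/4 .$$
*In particular, an empirical minimizer to within $\epsilon/2$ has loss at most $\inf_{\mathcal G}\mathcal L(\cdot,\mathcal P)+\epsilon$.*

*(b) Let $\dim\mathcal H=\infty$, $\epsilon,\tau,\delta\le c$ and $k\ge C$. Any rule that, for every $\mathcal P$, returns a member of $\mathcal G$ with such a loss with probability at least $1-\delta$ needs $cT$ samples.*

**Theorem 4.** *Let $d\ge6$, $A\ge1$, $\delta=1/4$ and $\mathcal H=\ell^2$. Suppose a randomized Turing machine performs a test with gap $A$ on finitely supported rational distributions, in time polynomial in $V$, $1/\tau$, $1/\epsilon$ and the bit length of the sample points. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.*

### 1.3. A note on constants and reach

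Unless stated otherwise, $c,C,C_1,\dots$ are *controlled*: they depend only on $d$. Let $\Pi_p$ be the orthogonal projection onto the linear tangent space $T_pM$. We use two standard facts.

**(R1)** Reach at least $\tau$ is equivalent to $\mathbf d(q-p,T_pM)\le|q-p|^2/(2\tau)$ for all $p,q\in M$ ([Fe, Theorem 4.18], used in Hilbert space as in [FMN]). Equivalently, the open ball $B(p+\tau\nu,\tau)$ misses $M$ for each unit normal $\nu$ at each $p\in M$.

**(R2)** Inside $B(p,c\tau)$, such a manifold is a graph over its tangent plane at $p$, with second derivatives at most $C/\tau$ [FMN, Claim 1].

It follows that $\|\Pi_p-\Pi_q\|\le C|p-q|/\tau$, and that $M\cap B(p,h)$ has volume comparable to $h^d$ for $h\le c\tau$. An *$h$-net* is an $h/2$-separated subset of $M$ that comes within $h$ of every point. It has at most $C(k+V/h^d)$ points.

We fix a piecewise polynomial $C^3$ function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,9]$ and $0$ on $[16,\infty)$. Suprema of losses over $\mathcal G$ are measurable, since $\mathcal G$ is separable in the Hausdorff metric.

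## 2. Sample complexity of testing

**Theorem 5.** *With probability at least $1-\delta$, every $M\in\mathcal G$ satisfies*
$$\mathcal L(M,\mathcal P)\le C\Big(\mathcal L(M,\mathcal P_n)+\frac{k+\ln(1/\delta)}n+\tau^2\Big(\frac kn\Big)^{4/d}\Big).$$

### 2.1. Two key lemmas

Fix $M_0\in\mathcal G$ and a finite family $(y_i)_{i\in I}$ of points of $M_0$, with repetitions allowed. Call $i$ a *$\gamma$-outlier* of $M$ if $\mathbf d(y_i,M)>\gamma$. Write $n(w,r)=\#\{i:|y_i-w|\le r\}$.

Let $c_0$ be a small controlled constant. For a level $\gamma>0$ put $h=\min(\sqrt{\tau\gamma},c_0\tau)$, and call the level *fine* if $\gamma\le c_0^2\tau$. Assign each index $i$ to a point of an $h$-net of $M_0$ nearest to $y_i$. The nonempty classes $Q\subseteq I$ are the *cells*, and $p_Q$ denotes the net point of $Q$.

Each index belongs to at most $C$ of the enlarged cells $Q^*=\{i:|y_i-p_Q|\le11h\}$. At fine levels define
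$$D(Q)=\min\{n(z,2h):z\in M_0,\ 5h\le|z-p_Q|\le9h\},$$
and at other levels put $D(Q)=0$.

The first lemma uses the device of repeatedly peeling off a small representative set, as in [AHY].

**Lemma 6.** *There is a controlled $K\ge200$ such that each cell $Q$ can be partitioned into layers $B_1,B_2,\dots$ of at most $d+1$ indices each, with the following properties for every $M\in\mathcal G$.*

*(a) If $B_l$ has no $\gamma$-outlier, then $B_l\cup B_{l+1}\cup\cdots$ has no $K\gamma$-outlier.*

*(b) If $Q$ has a $K\gamma$-outlier, then $Q^*$ has at least $D(Q)$ $\gamma$-outliers.*

*Proof.* If the level is not fine, the points of $Q$ have diameter at most $2\gamma/c_0$, and singleton layers suffice. So assume $h^2=\tau\gamma$.

(a) Project the points not yet assigned to a layer onto the tangent plane of $M_0$ at $p_Q$. Each moves by at most $\gamma/2$. The next layer consists of indices whose projections span a simplex of maximal volume in the affine hull of these projections. By Cramer's rule, each remaining point $y$ is within $C\gamma$ of an affine combination of the points of the layer, with coefficients in $[-1,1]$.

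Suppose the layer lies within $\gamma$ of $M$, and let $p\in M$ be nearest to one of its points. By (R1), the layer lies within $C\gamma$ of $p+T_pM$, and therefore so does $y$. Since $|y-p|\le3h$, (R2) gives $\mathbf d(y,M)\le C\gamma$.

(b) Let $y$ be a point of $Q$ with $r=\mathbf d(y,M)>K\gamma$. If $r>\tau/2$, all of $Q^*$ consists of $\gamma$-outliers. Otherwise write $y=p+r\nu$ with $p\in M$ nearest to $y$. The ball $B(p+\tau\nu,\tau)$ misses $M$, so for every $w$,
$$\mathbf d(w,M)\ge\tau-|w-y-(\tau-r)\nu|\ge r+\langle\nu,w-y\rangle-|w-y|^2/\tau .$$
Choose a unit vector $t\in T_yM_0$ such that the projection of $\nu$ on $T_yM_0$ is a nonnegative multiple of $t$. Let $z\in M_0$ lie above $y+7ht$. Then $5h\le|z-p_Q|\le9h$.

If $w\in M_0$ and $|w-z|\le2h$, then $\langle t,w-y\rangle\ge0$ and $|w-y|\le10h$. Applying (R1) to $M_0$ gives $\langle\nu,w-y\rangle\ge-|w-y|^2/(2\tau)$. Hence $\mathbf d(w,M)\ge r-150\gamma>\gamma$. So all indices counted by $n(z,2h)$ are $\gamma$-outliers, and they lie in $Q^*$. ∎

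Put $\gamma_j=2K^{-j}$. Let $h_j$ be the corresponding radius and $\mathcal Q_j$ the set of cells. Let $J$ be the least index with $\gamma_J\le\sqrt\epsilon$. The weights $e^{-D(Q)}$ in the next lemma save a logarithm when $d=4$.

**Lemma 7.** $\displaystyle\sum_{j=1}^J\gamma_j^2\sum_{Q\in\mathcal Q_j}e^{-D(Q)}\le C\epsilon S(\epsilon)$.

*Proof.* The levels that are not fine contribute at most $Ck$ in total.

At a fine level, let $z_Q$ attain the minimum in $D(Q)$, and let $w\in M_0\cap B(z_Q,h)$. Then $n(w,h)\le D(Q)$. The points of $Q$ are at distance between $3h$ and $11h$ from $w$, so $n(w,11h)\ge n(w,h)+1$. Thus
$$e^{-D(Q)}\le2\big(e^{-n(w,h)}-e^{-n(w,11h)}\big).$$
Integrate over $w$. At a given level the balls $B(z_Q,h)$ have bounded overlap. The intervals $[h_j,11h_j]$ of different fine levels are disjoint, and $e^{-n(w,r)}$ is nonincreasing in $r$. Therefore
$$\sum_{j\text{ fine}}h_j^d\sum_{Q\in\mathcal Q_j}e^{-D(Q)}\le C\int_{M_0}\sum_{j\text{ fine}}\big(e^{-n(w,h_j)}-e^{-n(w,11h_j)}\big)\,dw\le CV .$$
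For fine $j\le J$ we have $c(\tau^2\epsilon)^{1/4}\le h_j\le\tau$. Hence $V\gamma_j^2/h_j^d=Vh_j^{4-d}/\tau^2\le C(k+\epsilon N)$, and the lemma follows. ∎

### 2.2. Proof of Theorem 5

Let $q$ be a large controlled integer, chosen below, and put $\lambda=\ln q$. Since all losses are at most $4$, we may assume $n\ge Ck$. In this proof set
$$m=\lfloor n/(q-1)\rfloor,\qquad \epsilon=k/n+\tau^2(k/n)^{4/d}<1 .$$
Then $S(\epsilon)\le2n$.

Fix points $(x_i)_{i\in I}$ of the unit ball, arranged in $m$ blocks of size $q$. Form $G\subseteq I$ by choosing one index from each block, uniformly and independently. For $t\in[0,1]$ we have $q^t\le1+(q-1)t$. Hence
$$\mathbb E\exp\Big(\lambda\sum_{i\in G}t_i\Big)\le\exp\Big(\sum_{i\in I}t_i\Big)\qquad(0\le t_i\le1).\tag{1}$$

Write $\ell_U(M)=\sum_{i\in U}\mathbf d(x_i,M)^2$. Choose $M_0\in\mathcal G$ minimizing $\ell_I$ to within $1$, and let $y_i\in M_0$ be nearest to $x_i$. These choices do not depend on $G$. Put $\phi_i=\mathbf d(y_i,M)$, and define
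$$W_0=\tfrac\lambda4\ell_G(M_0)-\ell_I(M_0),\qquad W_j=\sup_{M\in\mathcal G}\Big[\lambda\,\#\{i\in G:\phi_i>K\gamma_j\}-C_1\#\{i\in I:\phi_i>\gamma_j\}\Big]$$
for $1\le j\le J$. By (1), $\mathbb Ee^{W_0}\le1$.

*One level.* Given $M$ and $Q\in\mathcal Q_j$, let $l_Q$ be the number of the last layer containing a $K\gamma_j$-outlier, or $0$ if there is none. If $l_Q\ge1$, Lemma 6 shows that $Q^*$ has at least $\max(l_Q,D(Q))$ $\gamma_j$-outliers. By bounded overlap, we can choose $C_1$, independently of $q$, so that
$$\sum_{Q:\,l_Q\ge1}\big((d+2)l_Q+D(Q)\big)\le C_1\#\{i\in I:\phi_i>\gamma_j\}.$$
All $K\gamma_j$-outliers lie in the union of the first $l_Q$ layers of the cells $Q$. This union depends only on the vector $(l_Q)$, and it has at most $(d+1)\sum l_Q$ elements. Bound the supremum over $M$ by a sum over all vectors $(l_Q)$, and apply (1) to each union. This gives
$$\mathbb Ee^{W_j}\le\prod_{Q\in\mathcal Q_j}\Big(1+e^{-D(Q)}\sum_{l\ge1}e^{-l}\Big)\le\exp\sum_{Q\in\mathcal Q_j}e^{-D(Q)} .$$

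*All levels.* Put $W=W_0/2+\sum_{j=1}^J\gamma_j^2W_j$. The coefficients sum to at most $1$, so Hölder's inequality and Lemma 7 give $\mathbb Ee^W\le e^{Cn\epsilon}$.

For $0\le\phi\le2$,
$$\sum_{j=1}^J\gamma_j^2\,1_{\phi>K\gamma_j}\ge K^{-4}\phi^2-\epsilon,\qquad\sum_{j=1}^J\gamma_j^2\,1_{\phi>\gamma_j}\le2\phi^2 .$$
The triangle inequality gives $\ell_G(M)\le2\ell_G(M_0)+2\sum_G\phi_i^2$ and $\sum_I\phi_i^2\le4\ell_I(M)+2$. So for every $M$,
$$W\ge\frac{\lambda}{2K^4}\ell_G(M)-C_2(\ell_I(M)+1)-\lambda m\epsilon,$$
where $C_2$ does not depend on $q$. Choose $q$ so that $\lambda\ge2K^4(C_2+1)$. Then
$$\mathbb E\exp\sup_M\big[\ell_G(M)-C_2\ell_{I\setminus G}(M)\big]\le e^{Cn\epsilon}.$$

Now draw the $x_i$ independently from $\mathcal P$. The points in $G$ and in $I\setminus G$ form independent samples of sizes $m$ and $(q-1)m\le n$. Jensen's inequality, applied to the first sample, yields
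$$\mathbb E\exp\sup_M\big[m\mathcal L(M,\mathcal P)-C_2n\mathcal L(M,\mathcal P_n)\big]\le e^{Cn\epsilon}.$$
Markov's inequality completes the proof. ∎

## 3. Overview of the algorithm

**Proposition 8.** *Given $n\ge k/\epsilon$ points $x_i$ of the unit ball, a randomized algorithm with $\exp(Ck\ln n\ln(2/\tau))$ operations either reports failure or returns $M'\in\mathcal G(CV,\tau/C)$ with $\mathcal L(M',\mathcal P_n)\le C\epsilon$. If some $M\in\mathcal G$ has $\mathcal L(M,\mathcal P_n)\le2\epsilon$, it succeeds with probability at least $1/2$.*

*Proof of Theorem 1.* Run this algorithm $\lceil\log_2(3/\delta)\rceil$ times, and accept if it returns a manifold. Apply Theorem 5 to $\mathcal G(CV,\tau/C)$. Except with probability $\delta/3$, any returned manifold has true loss at most $C\epsilon$.

If $\mathcal L(M,\mathcal P)\le\epsilon$ for some $M\in\mathcal G$, Chernoff's bound gives $\mathcal L(M,\mathcal P_n)\le2\epsilon$ except with probability $e^{-n\epsilon/12}\le\delta/3$. In that case all runs fail with probability at most $\delta/3$. ∎

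Sections 4–7 prove Proposition 8. The algorithm has three steps.

1. Project the data randomly to $\mathbb R^m$, where $m=O(\ln n)$.
2. List base manifolds $M_0\subset\mathbb R^m$ at the coarse resolution $c\tau$. For each one, assign to every data point a parameter in $M_0$.
3. Search by convex programming for an embedding of $M_0$ that sends the parameters close to the data.

The coarse search followed by convex optimization is the strategy of [FMN]. Random projections of manifolds are studied in [BW], and semidefinite programs for bi-Lipschitz embeddings go back to [LLR].

## 4. Regular maps and patching

In Sections 4 and 6, manifolds have reach at least $c\tau$ and volume at most $CV$, but need not lie in the unit ball.

A $C^2$ map from a manifold to a Hilbert space is *tame* if its first and second derivatives in the charts of (R2) are bounded by $C$ and $C/\tau$. It is *regular* if it is also $C$-bi-Lipschitz for the ambient distances.

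A *$\Lambda$-field* on a finite set $Z$ is a family of vectors $v_z$ and linear maps $D_z$ such that, for all $z,z'\in Z$,
$$\Lambda^{-1}|z-z'|\le|v_z-v_{z'}|\le\Lambda|z-z'|,\tag{2}$$
$$|v_{z'}-v_z-D_z(z'-z)|\le\frac{\Lambda|z-z'|^2}\tau,\qquad\|D_z\|\le\Lambda,\qquad\|D_z-D_{z'}\|\le\frac{\Lambda|z-z'|}\tau.\tag{3}$$
The norms of linear maps in (3) are Hilbert–Schmidt norms.

**Lemma 9.** *Let $Z$ be an $h$-net of $M$, where $h/\tau$ is small in terms of the constants in the hypotheses. The constants in the conclusions below do not depend on $h$.*

*(a) If $\Phi$ is regular, then $(\Phi(z),d\Phi_z\Pi_z)$ is a $C$-field, and $\Phi(M)$ has reach at least $c\tau$ and volume at most $CV$. Inverses and compositions of regular maps are regular.*

*(b) If $\Phi$ is tame, and $|\Phi(z)-v_z|\le Ch$ for vectors $v_z$ satisfying (2), then $\Phi$ is regular.*

*(c) For a $\Lambda$-field, the map*
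$$\Phi(p)=\frac{\sum_z\chi(|p-z|^2/h^2)\,\big(v_z+D_z(p-z)\big)}{\sum_z\chi(|p-z|^2/h^2)}\tag{4}$$
*is regular on $M$, and $|\Phi(z)-v_z|\le Ch$.*

*Proof.* (a) For $|z-z'|\le c\tau$, the bounds (3) follow from Taylor's theorem in a chart. For other pairs they follow from the Lipschitz bound. The first inequality of (3) holds in this way for all pairs of points of $M$. Together with the lower Lipschitz bound, it gives (R1) for $\Phi(M)$ with $c\tau$ in place of $\tau$. The remaining assertions follow from the area formula and the chain rule.

(b) For all $p,q\in M$,
$$c|p-q|-Ch\le|\Phi(p)-\Phi(q)|\le C|p-q|+Ch.\tag{5}$$
Given a unit vector $t\in T_pM$, take $q$ above $p+st$. Then $s|d\Phi_pt|\ge cs-Ch-Cs^2/\tau$. Take $s$ to be a small controlled multiple of $\tau$. If $h/\tau$ is small, we get $|d\Phi_pt|\ge c/2$. By Taylor's theorem, $\Phi$ is bi-Lipschitz on pairs at distance at most $c'\tau$. For the other pairs, (5) suffices.

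(c) Near a given point, at most $C$ terms of (4) are nonzero. Their affine factors differ by at most $Ch^2/\tau$ in value and $Ch/\tau$ in derivative. The normalized weights have first and second derivatives at most $C/h$ and $C/h^2$. Subtracting one affine factor from all of them shows that $\Phi$ is tame and that $|\Phi(z)-v_z|\le Ch$. Now apply (b). ∎

## 5. Constructing base manifolds

Let $\kappa$ be a small controlled constant. A *packet at scale $r$* is a list of points $q_1,\dots,q_\ell\in\mathbb R^m$ and affine $d$-planes $E_i\ni q_i$ with the following properties. Here $\pi_i$ is the orthogonal projection onto $E_i$, and $\Pi_i$ is its linear part.

- The points $q_i$ are $r/2$-separated.
- If $|q_i-q_j|\le40r$, then $\|\Pi_i-\Pi_j\|\le\kappa$ and $\mathbf d(q_j,E_i)\le\kappa r$.
- Each point of $E_i\cap B(q_i,10r)$ is within $2r$ of some $q_j$.

Following the interpolation method of [FIKLN], we compose partial projections:
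$$\varphi_j(x)=x-\chi(|x-q_j|^2/r^2)(x-\pi_jx),\qquad f=\varphi_\ell\circ\dots\circ\varphi_1 .$$
Put $\Delta_i=E_i\cap\overline B(q_i,3r)$ and $M_0=\bigcup_if(\Delta_i)$.

**Lemma 10.** *(a) The first and second derivatives of $f$ on $\mathbb R^m$ are bounded by $C$ and $C/r$. The set $M_0$ is a manifold of reach at least $cr$ and volume at most $C\ell r^d$.*

*(b) Let $M_1\subset\mathbb R^m$ be a manifold of reach at least $r/\kappa^2$, and let $\{p_i\}$ be a maximal $r$-separated subset. Any list with $|q_i-p_i|\le\kappa^2r$ and $\|\Pi_i-\Pi_{p_i}\|\le\kappa^2$ is a packet. For this packet $f(M_1)=M_0$, and $f-\mathrm{id}$ is $\frac1{10}$-Lipschitz on $M_1$.*

*Proof.* Rescale so that $r=1$. Constants in this proof do not depend on $\kappa$.

Fix $i$. At most $C$ of the maps $\varphi_j$ move points of $B(q_i,30)$. On that ball, each is within $C\kappa$ in $C^2$ of the map obtained by replacing $\pi_j$ with $\pi_i$. The modified maps fix $E_i$ pointwise and do not increase the distance to $q_i$. By induction, on $B(q_i,20)$ every partial composition $\varphi_j\circ\dots\circ\varphi_1$ is within $C\kappa$ in $C^2$ of a map that fixes $E_i$ and has bounded first and second derivatives. Outside the balls $B(q_i,4)$, the map $f$ is the identity. This proves the derivative bounds.

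We claim:

(∗) *If $x_0\in E_i\cap B(q_i,10)$ and $|x-x_0|\le\sqrt\kappa$, then $f(x)=f(x')$ for some $x'\in E_i\cap\overline B(x_0,1/2)$.*

Choose $q_j$ within $2$ of $x_0$, and put $g=\varphi_{j-1}\circ\dots\circ\varphi_1$. The map $g$ sends both $x$ and the disc $E_i\cap\overline B(x_0,1/2)$ into $B(q_j,3)$, where $\varphi_j=\pi_j$. On this disc, $\pi_j\circ g$ is within $C\kappa$ of the inclusion in $C^1$. By the inverse function theorem, its image contains $E_j\cap B(x_0,1/4)$. That set contains $\pi_jg(x)$, which proves (∗).

A point of $E_i\cap B(q_i,10)$ is within $2$ of some $q_j$ and within $C\kappa$ of $E_j$. By (∗), its image lies in $f(\Delta_j)$. Conversely, if $x\in\Delta_j$ and $f(x)\in B(q_i,8)$, then $x$ is within $C\kappa$ of $E_i\cap B(q_i,9)$, and (∗) applies again. Hence
$$M_0\cap B(q_i,8)=f\big(E_i\cap B(q_i,10)\big)\cap B(q_i,8).$$
So in $B(q_i,8)$ the set $M_0$ is a graph over $E_i$ of $C^2$ norm at most $C\kappa$. Every point of $M_0$ is within $4$ of some $q_i$. Thus $M_0$ is a manifold, and (R1) holds with a controlled constant for pairs at distance at most $1$. For other pairs it is trivial. The volume bound is immediate, and (a) follows.

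In (b), the packet conditions follow from (R1) and (R2). The comparison above shows that $f-\mathrm{id}$ and its derivative along $M_1$ are bounded by $C\kappa$ on $M_1$. This gives the Lipschitz bound, so $f|_{M_1}$ is an embedding. By (∗), $f(M_1)\subseteq M_0$ and $f(p_i)\in f(\Delta_i)$. The set $f(M_1)$ is open and closed in $M_0$, and each $f(\Delta_i)$ is connected. Hence $f(M_1)=M_0$. ∎

## 6. Dimension reduction and the convex program

Put $r=c\tau$, let $\Lambda$ be large, and put $h=c\min(\tau,\sqrt\epsilon)$ and $m=\lceil C\ln n\rceil$. The four controlled constants are chosen in this order. Every $h$-net below has at most $Ck\epsilon^{-d/2}\le n^C$ points.

Suppose first that $\dim\mathcal H>m$. Compute coordinates for the data in a subspace $\mathcal H_0$ that contains them and has dimension between $m$ and $m+n$. Let $R:\mathcal H_0\to\mathbb R^m$ have independent $\mathcal N(0,1/m)$ entries. If $\dim\mathcal H\le m$, use $\mathcal H$ in place of both $\mathcal H_0$ and $\mathbb R^m$, and let $R$ be the identity.

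List all packets at scale $r$ of length at most $Ck$ whose centers come from a fixed $\kappa^2r$-dense subset of $B(0,3)$, and whose directions come from a fixed $\kappa^2$-dense subset of the Grassmannian. For each packet compute an $h$-net $Z$ of $M_0$. Let $z_i\in Z$ be nearest to $f(Rx_i)$.

**The program** asks for a $\Lambda$-field on $Z$ with
$$|v_z|\le1+h,\qquad\frac1n\sum_i|v_{z_i}-x_i|^2\le\Lambda\epsilon.\tag{6}$$

If $\dim\mathcal H\le m$, the field takes values in $\mathcal H$. We replace the lower bound in (2) by the stronger linear condition
$$\langle v_z-v_{z'},z-z'\rangle\ge|z-z'|^2/2.\tag{7}$$
All constraints are then convex.

If $\dim\mathcal H>m$, the field takes values in $\mathcal H_0\oplus\mathbb R^b$, where $b$ is the number of unknown vectors: the $v_z$ and the columns of the $D_z$. Let $U$ be the matrix of their $\mathcal H_0$-components, and $\Gamma$ their Gram matrix. After squaring, (2), (3) and (6) are linear in $(U,\Gamma)$. A pair $(U,\Gamma)$ is realized exactly when $\Gamma\succeq U^{\mathsf T}U$, which is a convex condition. In particular, any solution with values in $\mathcal H$ gives a feasible pair.

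### 6.1. Feasibility

**Lemma 11.** *Suppose $M\in\mathcal G$ and $\mathcal L(M,\mathcal P_n)\le2\epsilon$. With probability at least $0.9$, some listed packet has a solution with $\Lambda/2$ in place of $\Lambda$ and with $|v_z|\le1$. In the low dimensional case, this solution satisfies (7) with $8/9$ in place of $1/2$.*

*Proof.* Let $Y$ be an $h$-net of $M$, and let $y_i\in Y$ be nearest to $x_i$. The family $(y,\Pi_y)_{y\in Y}$ is a $C$-field.

Suppose $\dim\mathcal H>m$. For the analysis, extend $R$ as a Gaussian map to a finite dimensional space that also contains $Y$ and the tangent spaces at $Y$. By the Johnson–Lindenstrauss lemma [JL], with probability at least $0.9$ it preserves the norms of $n^C$ prescribed vectors within a factor $2$. Prescribe the vectors $y$ and $x_i-y_i$, and those whose squared norms make up (2) and (3) for this field. Then $(Ry,R\Pi_y)$ is a $C$-field.

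Lemma 9 gives a regular map $F:M\to B(0,3)\subset\mathbb R^m$ with
$$|Rx_i-F(y_i)|\le C(\mathbf d(x_i,M)+h).$$
If $\dim\mathcal H\le m$, take $F$ to be the identity.

The manifold $F(M)$ has reach at least $r/\kappa^2$, by the choice of $r$. By Lemma 10(b), for one of the listed packets $f\circ F$ is a regular map onto $M_0$. Let $\Phi:M_0\to M$ be its inverse. Since $f(F(y_i))\in M_0$ and $f$ is Lipschitz,
$$|z_i-f(F(y_i))|\le2|f(Rx_i)-f(F(y_i))|+h\le C(\mathbf d(x_i,M)+h).$$
Hence $|\Phi(z_i)-x_i|\le C(\mathbf d(x_i,M)+h)$. The field of $\Phi$ is the required solution. The assertion about (7) follows from the Lipschitz bound in Lemma 10(b). ∎

### 6.2. The output manifold

Take any solution for any listed packet, and let $\Phi$ be its extension (4). If $\dim\mathcal H\le m$, put $\Psi=\Phi$.

Otherwise we must remove the auxiliary coordinates. Let $R'$ map $\mathbb R^b$ into an $m$-dimensional subspace of $\mathcal H_0$, with independent $\mathcal N(0,1/m)$ entries. For $v=(u,u')\in\mathcal H_0\oplus\mathbb R^b$ put
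$$Lv=u+R'u',\qquad w(v)=|Lv|^2-|v|^2,\qquad\widetilde L(v)=\frac{Lv}{\sqrt{1+w(v)}}.$$
We have $w(v)=2\langle u,R'u'\rangle+|R'u'|^2-|u'|^2$. Gaussian and $\chi^2$ tail bounds, with polarization, show that for any fixed pair
$$|\langle Lv,Lv'\rangle-\langle v,v'\rangle|\le|v||v'|/100$$
except with probability $Ce^{-cm}$. With probability at least $0.9$, this holds for all pairs drawn from the $v_z$, the $x_i$, their sums and differences, and the vectors occurring in (3). The algorithm checks these inequalities and reports failure if one is violated.

On the set of all $v_z$ and $x_i$, we then have $|w|\le0.02$ and $|w(v)-w(v')|\le0.03|v-v'|$. So $\widetilde L$ is $2$-bi-Lipschitz on this set. It fixes each $x_i$, and
$$|\widetilde L(v_z)|^2=\frac{|v_z|^2+w(v_z)}{1+w(v_z)}\le1+Ch.$$
The map $L\Phi$ is the extension (4) of the $2\Lambda$-field $(Lv_z,LD_z)$, so it is tame. It follows that $|w\circ\Phi|\le0.02+Ch\le1/2$, that $\Psi=\widetilde L\circ\Phi$ is tame, and that $|\Psi(z)-\widetilde L(v_z)|\le Ch$. By Lemma 9(b), $\Psi$ is regular.

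In both cases, $\Psi:M_0\to\mathcal H$ is regular, $|\Psi|\le1+C_3h$, and $|\Psi(z_i)-x_i|\le2|v_{z_i}-x_i|+Ch$. We return
$$M'=(1+C_3h)^{-1}\Psi(M_0).$$
By Lemma 9(a) and (6), $M'\in\mathcal G(CV,\tau/C)$ and $\mathcal L(M',\mathcal P_n)\le C\epsilon$.

## 7. Number of arithmetic operations

Cubic lattices supply the dense sets of centers and directions, with $(C/\tau)^m$ and $C^m$ elements. So there are at most $(2/\tau)^{Cmk}$ candidate lists. The packet conditions take polynomial time to check, since the third concerns boundedly many balls in a $d$-plane. The net $Z$ is obtained by applying $f$ to fine grids in the discs $\Delta_i$ and thinning the result greedily.

Each program has $n^C$ variables and constraints, and its feasible set lies in a ball of radius $n^C$. The solution in Lemma 11 has slack at least $ch^4$ in every nontrivial scalar constraint. In the high dimensional case, adding a small multiple of the identity to $\Gamma$ makes the matrix constraint strict as well. So this feasible set contains a ball of radius $(h/n)^C$.

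The ellipsoid method [GLS] then finds a solution in $(n\ln(2/\tau))^C$ operations. We stop it after this many operations on every packet. The total is $\exp(Ck\ln n\ln(2/\tau))$, and the success probability is at least $0.81$. This proves Proposition 8. ∎

## 8. Lower bounds for testing

In this section $\dim\mathcal H=\infty$, and constants may also depend on $A$. Write $\mathcal G'=\mathcal G(AV,\tau/A)$.

### 8.1. Sites and bumps

Let $\mathbb S^d$ be the unit sphere of a $(d+1)$-dimensional subspace. Let $e_0,e_1,\dots$ be orthonormal vectors orthogonal to that subspace, leaving infinitely many further directions unused. Call the points $s_i=e_i/2$ *sites*.

Put $k'=\lfloor ck\rfloor$. A union of at most $k'$ translates of $4\tau\mathbb S^d$, at mutual distances at least $8\tau$, has reach at least $4\tau$ and volume at most $2^{-d}V$. So any $k'$ sites lie on a member of $\mathcal G$. On the other hand, by volume packing, a member of $\mathcal G'$ comes within $1/10$ of at most $Ck$ sites.

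Let $M_*=\bigcup_{i=1}^{k'}(s_i+4\tau\mathbb S^d)$.

**Lemma 12.** *For $0<\gamma\le c\tau$ there are $r\asymp k(\tau/\gamma)^{d/2}$ points $p_a\in M_*$, each with $d$ further points of $M_*$ called its pins, such that the following holds for any unit vectors $v_a$ orthogonal to the span of $M_*$.*

*(a) Some member of $\mathcal G$ contains all pins and all points $p_a+\gamma v_a$.*

*(b) For each $a$, no member of $\mathcal G'$ comes within $c\gamma$ of both points $p_a\pm\gamma v_a$ and of all pins of $p_a$.*

*Proof.* Let $h=C\sqrt{\tau\gamma}$, and let $\{p_a\}$ be a maximal $20h$-separated subset of $M_*$. Put the pins at distance $5h$ from $p_a$ along $d$ orthogonal geodesics.

(a) On the span of $M_*$, let $g(y)=\gamma\sum_a\chi(|y-p_a|^2/h^2)v_a$. Then $\|Dg\|\le1$ and $\|D^2g\|\le1/(2\tau)$. The map $\Psi=\mathrm{id}+g$ does not decrease distances, and $\|D\Psi\|\le2$. For $p,q\in M_*$,
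$$|\Psi(q)-\Psi(p)-D\Psi(p)\Pi_p(q-p)|\le\frac{|q-p|^2}{4\tau}+2\,\frac{|q-p|^2}{8\tau}.$$
By (R1), $\Psi(M_*)\in\mathcal G$.

(b) Suppose such a manifold exists. Take its unit secants from a point near $p_a-\gamma v_a$ to points near the other $d+1$ points. They are within $C(c+h/\tau)$ of an orthonormal system. By (R1), they are also within $Ch/\tau$ of a $d$-dimensional subspace. But the squared distances of $d+1$ orthonormal vectors from a $d$-dimensional subspace sum to at least $1$. ∎

We will use Lemma 12 with $\gamma$ a large constant times $\sqrt\epsilon$, and only when $N>k/\epsilon$. In that case $\tau^2/\epsilon>\epsilon^{-4/d}$, so the hypothesis $\gamma\le c\tau$ holds.

### 8.2. Proof of Theorem 2

**The confidence term.** Let $\mathcal P$ give mass $p=400A\epsilon$ uniformly to a very large set of sites, and the remaining mass to $s_0$. Every member of $\mathcal G'$ has loss at least $2A\epsilon$. The point mass at $s_0$ must be accepted. Considering the sample that consists only of $s_0$, we get $(1-\delta)(1-p)^n\le\delta$. Thus every test has $n\ge c\epsilon^{-1}\ln(1/\delta)$.

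**Constructive tests.** We may assume that a member of $\mathcal G'$ is always returned.

Take $k'-1$ disjoint groups of $g$ sites, none containing $s_0$, with $g$ large. Choose one site uniformly from each group. Give it mass $w=400A\epsilon/(k'-1)$, and put the remaining mass at $s_0$. Some member of $\mathcal G$ has loss zero.

If $nw\le1/100$, the expected fraction of chosen sites that appear in the sample is at most $1/100$. Given the sample, the unseen choices are still uniform. So the expected number of them within $1/10$ of the output is at most $Ck/g$. With probability at least $0.9$, half of the chosen sites are farther than $1/10$ from the output, and its loss is at least $2A\epsilon$. Hence $n\ge ck/\epsilon$.

Now suppose $N>k/\epsilon$. Apply Lemma 12 with $\gamma=C\sqrt\epsilon$, so that $r\asymp N$. Fix a unit vector $v$ orthogonal to the span of $M_*$. Let $\mathcal P$ be uniform on the pins and the points $p_a+\sigma_a\gamma v$, where the $\sigma_a$ are independent random signs. Again the optimal loss is zero.

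If $n\le r/2$, at least $r/2$ signs are unseen. By Lemma 12(b), the losses of the output before and after reversing all unseen signs sum to at least $c\gamma^2>2A\epsilon$. So the test fails with probability at least $1/2$. Hence $n\ge cN$.

**Arbitrary tests.** We use the moment matching method for support size, due to Valiant and Valiant [VV] and Wu and Yang [WY]. It was applied to distribution-free testing in [BFH].

**Lemma 13.** *For $B\ge4$ and $r\ge2$, there are random variables $U_0,U_1$ of mean $1$, with values in $\{0\}\cup[1,\infty)$, such that $\mathbb P(U_0\ne0)\le1/B$ and $\mathbb P(U_1=0)\le1/B$. For $0\le t\le c_B/\ln r$, the mixed Poisson laws with parameters $tU_0$ and $tU_1$ are within $1/(200r)$ in total variation.*

*Proof.* Let $L=\lceil\log_2(200r)\rceil$ and $b=24B^2$. Suppose a polynomial $p$ of degree at most $L$ is within $E\le1/2$ of $1/x$ on $[1,bL^2]$. Markov's polynomial inequality gives $|p'|\le6/b$ there. Comparing the values at $1$ and $2B$ gives $2E\ge1-1/B$.

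By the Hahn–Banach theorem, there are probability measures $\mu_0,\mu_1$ on this interval with equal moments up to order $L$ and with $\int x^{-1}d(\mu_1-\mu_0)\ge1-1/B$. Let $U_i$ have law $x^{-1}d\mu_i$, completed by an atom at $0$. These variables have the stated means and probabilities, and equal moments up to order $L$.

Expanding the Poisson probabilities in power series bounds the total variation by $\sum_{l>L}(2tbL^2)^l/l!$. This is at most $2^{-L}$ when $t\le1/(4ebL)$. ∎

We construct random measures $\mu$ of total mass $|\mu|\ge1$. Each has a fixed part, and at most $2r$ atoms whose weights are $w$ times independent copies of $U_i$. Suppose that, with probability at least $0.9$, the distribution $\mu/|\mu|$ must be accepted when $i=0$ and must be rejected when $i=1$.

A Poisson process of intensity $100n\mu$ supplies $n$ independent samples of $\mu/|\mu|$ with probability at least $0.99$. So a test distinguishes the two processes with advantage at least $0.3$. By Lemma 13, this forces
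$$n\ge\frac{c_B}{w\ln r}.\tag{8}$$
In both constructions $B$ is a large constant, and the probability estimates follow from Markov's inequality.

First let $r=\lceil\sqrt B\,k\rceil$ and $w=B\epsilon/r$. Put unit mass at $s_0$ and the random atoms at $s_1,\dots,s_r$.

- If $i=0$, then with probability $0.9$ at most $k'$ sites have positive mass. The optimal loss is zero.
- If $i=1$, then with probability $0.9$ we have $|\mu|\le40$, and at least $r/2$ sites have mass at least $w$. Every member of $\mathcal G'$ then has loss at least $B\epsilon/16000>A\epsilon$.

By (8), $n\ge ck/(\epsilon\ln k)$.

Next suppose $N>k/\epsilon$. Apply Lemma 12 with $\gamma=B^{1/4}\sqrt\epsilon$, and let $w=1/r$. Give each pin mass $w$, and put the random atoms at the points $p_a\pm\gamma v$.

- If $i=0$, pass a manifold through the pins, through $p_a+\gamma v$ when that point has positive mass, and through $p_a-\gamma v$ otherwise. Its expected loss is at most $4\gamma^2/B\le\epsilon/10$.
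- If $i=1$, then with probability $0.9$ we have $|\mu|\le20(d+2)$, and both atoms are present for half of the indices $a$. By Lemma 12(b), every member of $\mathcal G'$ then has loss at least $c\gamma^2>A\epsilon$.

By (8), $n\ge cN/\ln N$. The two bounds together give $n\ge cS/\ln S$. ∎

## 9. Sample complexity of manifold fitting

### 9.1. Proof of Theorem 3(a)

Put $\psi(y)=(-2y,|y|^2)$. Then
$$\mathbf d(x,M)^2=|x|^2+\min_{y\in M}\langle\psi(y),(x,1)\rangle.$$
Let $Z_j$ be an $h_j$-net of $M$, where $h_j=c\tau2^{-j}$. It has at most $Ck2^{jd}$ points. Put $r_0=3$, and $r_j=C\tau4^{-j}$ for $j\ge1$. We claim:

(∗∗) *For $p\in M$, the vector $\psi(p)$ is within $r_{j+1}$ of a convex combination of $d+1$ points of $\psi(Z_j)$.*

For any unit vector $t\in T_pM$, consider the point of $M$ above $p+2h_jt$. A net point $z$ within $h_j$ of it has $\langle t,z-p\rangle>0$ and $|z-p|\le4h_j$. So $0$ lies in the convex hull of the vectors $\Pi_p(z-p)$ with $|z-p|\le4h_j$. Carathéodory's theorem gives convex weights $\alpha_z$ on $d+1$ of these points with $\sum\alpha_z\Pi_p(z-p)=0$. By (R1), $|\sum\alpha_zz-p|\le Ch_j^2/\tau$. The claim now follows from
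$$\sum\alpha_z|z|^2-|p|^2=\sum\alpha_z|z-p|^2+2\Big\langle p,\sum\alpha_zz-p\Big\rangle.$$

Fix the sample, and put $\|v\|_X=\max_i|\langle v,(x_i,1)\rangle|$. The dual Sudakov inequality [PT] says that a Euclidean ball of radius $\rho$ is covered by $\exp(C\rho^2\eta^{-2}(\mathbb E\|g\|_X)^2)$ balls of radius $\eta$ in this seminorm. Here $g$ is a standard Gaussian vector in the span of the $(x_i,1)$, so $(\mathbb E\|g\|_X)^2\le C\ln n$.

Let $c\epsilon\le\gamma\le4$, and let $J\ge0$ be least with $r_{J+1}\le\gamma/4$. By (∗∗), replacing $M$ with $Z_J$ changes squared distances by at most $\gamma/2$. For $0\le j\le J$ put
$$a_j=k2^{jd}r_j^2,\qquad\eta_j=\frac\gamma2\cdot\frac{a_j^{1/3}}{\sum_{i=0}^Ja_i^{1/3}}.$$

We encode $\psi(Z_j)$ to accuracy $\eta_0+\dots+\eta_j$ in $\|\cdot\|_X$, by induction on $j$. Points of $\psi(Z_0)$ are encoded directly by the covering above. For a point at level $j\ge1$, record three things from (∗∗): the $d+1$ indices at level $j-1$, the weights rounded to convex weights within $c\eta_j$, and the remainder to accuracy $\eta_j/2$. Convex combinations do not enlarge the earlier errors.

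The remainder has norm at most $r_j$, and $r_j\ge\eta_j/2$. The indices and weights have at most $n^C$ possible values, because $n\ge T$. So level $j$ has at most $\exp(Ca_j\eta_j^{-2}\ln n)$ codes.

For $j\ge1$, the numbers $a_j$ form a geometric sequence with ratio $2^{d-4}$, and all $a_j$ are at most $C\epsilon^2T$. So the metric entropy of the loss class at scale $\gamma$, in the supremum norm on the sample, is at most
$$H(\gamma)=C\gamma^{-2}\Big(\sum_ja_j^{1/3}\Big)^3\ln n\le C\gamma^{-2}\epsilon^2\,\Xi\,T\ln n .$$
By Dudley's bound in its truncated form [FMN, Appendices], with probability at least $1-\delta$ the uniform deviation is at most
$$\frac\epsilon8+\frac C{\sqrt n}\int_{c\epsilon}^4\sqrt{H(\gamma)}\,d\gamma+C\sqrt{\frac{\ln(1/\delta)}n}.$$
The middle term is at most $C\epsilon\ln(2/\epsilon)\sqrt{\Xi T\ln n/n}$. This proves (a). ∎

### 9.2. Proof of Theorem 3(b)

**The term $k/\epsilon^2$.** This is the analogue of the lower bound for $k$-means in [BLL]. Take $r=\lfloor k'/10\rfloor$ circles of radius $\rho=1/100$, centered at $s_1,\dots,s_r$, whose planes use new, mutually orthogonal directions. Let $\mathcal P_0$ be uniform on their union. Small spheres through ten equally spaced points of each circle have loss at most $\rho^2/10$.

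Let $M^*\in\mathcal G$ be optimal for $\mathcal P_0$ to within $\epsilon$, and let $Z$ be a $\tau$-net of $M^*$. Let $f_i(\theta)$ be the squared distance to $M^*$ along the $i$-th circle. At least a quarter of the indices $i$ have both of the following properties: the mean of $f_i$ is at most $\rho^2/4$, and $B(s_i,1/4)$ contains at most $C$ points of $Z$.

For such an $i$, the oscillation of $f_i$ is at least $c$. This is clear if $\max f_i\ge\rho^2/3$. Otherwise some $z\in Z$, within $0.6\rho$ of the circle, is the nearest net point on a set of angles of measure at least $c$. On that set $f_i=a-b\cos(\theta-\theta_0)+O(\tau)$ with $b\ge0.8\rho^2$. The assertion follows because $\tau$ is small. Since $f_i$ is Lipschitz, there is an arc of a controlled length $\alpha$ on which $f_i$ is below its mean by at least a controlled constant.

Let $\mathcal Q_\theta$ be uniform on $r$ arcs of length $\alpha$, one on each circle, centered at independent uniform angles $\theta_i$. Put
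$$\mathcal P_\theta=(1-\eta)\mathcal P_0+\eta\mathcal Q_\theta,\qquad D(M)=\mathcal L(M,\mathcal Q_\theta)-\mathcal L(M,\mathcal P_0).$$
Independent rotations of the $r$ planes preserve $\mathcal G$ and $\mathcal P_0$. Use them to move the best arcs of $M^*$ onto the chosen arcs. The resulting manifold has $D\le-c_1$. So any output $\widehat M\in\mathcal G$ has excess loss at least $\eta(D(\widehat M)+c_1)-\epsilon$ under $\mathcal P_\theta$.

The quantity $D(\widehat M)$ is an average of $r$ bounded terms, one for each circle. If the $i$-th circle were sampled uniformly, the output would be independent of $\theta_i$, and the $i$-th term would have mean zero. By Pinsker's inequality, this change moves the law of the sample by at most $C\sqrt{n\eta^2/r}$ in total variation.

So if $n\le cr/\eta^2$, then $\mathbb ED(\widehat M)\ge-c_1/4$. Since $D\le4$, we get $D(\widehat M)>-c_1/2$ with probability at least $c$. Taking $\eta=4\epsilon/c_1$ shows that $ck/\epsilon^2$ samples are needed.

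**The term $V(\tau\epsilon)^{-d/2}$.** We may assume that this term exceeds $k/\epsilon^2$. Then $d\ge5$ and $\epsilon/\tau$ is small. Apply Lemma 12 with $\gamma=10\epsilon$, so that $r\asymp T$.

For each $a$, choose $v_a$ uniformly from its own family of $g$ new orthonormal vectors, with $g$ large. Let $\mathcal P$ be uniform on the points $p_a+v_a/2$. By Lemma 12(a), the optimal loss is at most $(1/2-10\epsilon)^2\le1/4-5\epsilon$. For the output $\widehat M$, put $\omega(v)=\sup_{y\in\widehat M}|\langle y,v\rangle|$. Then
$$\mathcal L(\widehat M,\mathcal P)\ge\frac14-\frac1r\sum_a\omega(v_a).$$

Use the notation of Section 9.1 for $\widehat M$, with $\gamma=\epsilon$. Let $P_j$ project onto the span of $Z_0\cup\dots\cup Z_j$, which has dimension at most $Ck2^{jd}$. By (∗∗), $\widehat M$ lies within $r_{j+1}$ of this span. Telescoping gives $\omega(v)\le\sum_{j\le J}r_j|P_jv|+\epsilon/4$ for unit vectors $v$. By Cauchy–Schwarz, the sum of $\omega$ over any $s$ orthonormal vectors is at most
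$$C\sum_{j\le J}\sqrt{sa_j}+s\epsilon/4\le C\epsilon\sqrt{sT}+s\epsilon/4 .$$

If $n\le cT$, the observed vectors $v_a$ therefore contribute at most $r\epsilon$ to $\sum_a\omega(v_a)$. Taking $s=g$ shows that each unobserved $v_a$ contributes at most $\epsilon/2$ in conditional expectation. So with probability at least $1/2$, the loss is at least $1/4-2\epsilon$. This exceeds the optimum by more than $\epsilon$. ∎

## 10. Proof of Theorem 4

Håstad [H] proved that, for every $\eta>0$, it is NP-hard to distinguish two kinds of systems of $t$ three-variable linear equations over $\mathbb F_2$. In the first, some assignment violates at most $\eta t$ equations. In the second, every assignment violates more than $t/4$. We encode assignments by orientation characters.

**A normal form.** Add a slack variable to each equation, and replace the constant $1$ by a special variable required to equal $1$. By introducing partial sums, copies, and variables required to equal $0$, we can arrange the following. Each variable has a type in $\{1,2,3\}$. Each equation says that three variables, one of each type, sum to zero. The special variable and the $t$ slack variables have type $1$. The task is now to minimize the number of nonzero slack variables.

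**A cubical complex.** Let $\zeta_1,\zeta_2\subset\mathbb R^2$ be the boundaries of two adjacent unit squares, and $\zeta_3$ the boundary of their union. These cycles sum to zero modulo $2$.

In polynomial time, draw a tree $T_a$ in the grid $\mathbb Z^3$ for each variable $a$. The trees are disjoint, except that the three trees of each equation share one vertex. For example, use one horizontal line per variable and one vertical column per occurrence. Choose an unshared vertex $p_a$ of each tree.

Form the complex $\bigcup_a\zeta_{\mathrm{type}(a)}\times T_a$ in $\mathbb R^5\subseteq\mathbb R^{d-1}$. Fill in the cycle over $p_a$ for every slack variable and every variable required to be zero. Call the result $X$, and call the $t$ squares of the slack variables *soft*.

Let $X'$ be $X$ with some open soft squares removed. Evaluating a class in $H^1(X';\mathbb F_2)$ on the cycles gives an assignment. It satisfies the equations and vanishes on the variables whose cycles are filled in $X'$.

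Conversely, every such assignment comes from a cocycle. Choose a cocycle with the prescribed values on the fiber over each grid vertex. Across an edge of $T_a$, the two choices are cohomologous on $\zeta_{\mathrm{type}(a)}$, so they extend over the cylinder between them.

**From an assignment to a manifold.** Take a solution of the normal form. Remove the soft squares of its nonzero slack variables, and let $\xi$ be a corresponding cocycle on $X'$. Let $U_s$ be the open $\ell^\infty$-neighborhood of $X'$ of radius $s$ in $\mathbb R^{d-1}$.

Fix a nondecreasing $C^2$ function $\varrho$, piecewise polynomial over $\mathbb Q$, that vanishes on $[-1/4,1/4]$ and satisfies $\varrho(x+1)=\varrho(x)+1$. For a lattice point $v$, put $\theta_v(y)=\prod_l(1-|\varrho(y_l)-v_l|)_+$.

If $y$ is within $\ell^\infty$-distance $1/4$ of a closed cell of $X'$, only vertices of that cell have $\theta_v(y)\ne0$. Choose signs $\sigma_v$ on these vertices with $\sigma_v\sigma_{v'}=(-1)^{\xi(vv')}$ along the edges of the cell. They are unique up to a common sign. With new orthonormal vectors $e_v$, the lines
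$$\lambda_y=\mathbb R\sum_v\theta_v(y)\sigma_ve_v$$
therefore form a $C^2$ line bundle on $U_{1/4}$. Its orientation character on $X'$ is $\xi$.

Mollify the indicator of $U_{1/6}$ at radius $1/100$ to get a function $g_0$. Up to lattice translations, $g_0$ has finitely many local forms, from a list that does not depend on the instance. By Sard's theorem they have a common regular value $\alpha\in(0,1)$. Put $g=(g_0-\alpha)/(1-\alpha)$ and
$$M=\{(y,u,s):y\in U_{1/4},\ u\in\lambda_y,\ s\in\mathbb R,\ |u|^2+s^2=g(y)\}.$$
This is a compact regular level set in a manifold of dimension $d+1$. It contains $X'$, if we identify $y$ with $(y,0,1)$.

Over lattice cubes of a fixed size, $M$ has finitely many forms up to isometry. So its volume is at most $C$ times the number of cells of $X$. By (R1) and compactness, its reach is at least a controlled constant $\tau_0$.

Let $\zeta$ be the cycle over $p_a$ for the special variable. By adding a coboundary, we may assume that $\xi$ is $1$ on one prescribed edge of $\zeta$ and $0$ on the other three. Then the part $M^\circ$ of $M$ over the $1/8$-neighborhood of $\zeta$ does not depend on the assignment. Along $\zeta$ its tangent bundle is $\mathbb R^{d-1}\oplus\lambda$, which is not orientable. Rational points are dense in $M^\circ$, because its fibers over rational points are rational conics with a rational point.

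**The data.** Let $\beta$ be small in terms of $d$ and $A$. Take a $\beta$-dense rational subset, of polynomial size, of the union of $M^\circ$ and $X$ without its open soft squares. Give each of these points weight $t$. In each soft square take a $\beta$-dense grid of $b=b(\beta)$ points, each of weight $1$. The *cost* of a manifold is the weighted sum of squared distances to it.

If an assignment violates at most $\eta t$ equations, the manifold above has cost at most $\eta tb$.

**From a manifold to an assignment.** Suppose $M'$ has reach at least $\tau_0/A$ and cost at most $\beta^2t/4$. Then $M^\circ$ lies within $2\beta$ of $M'$. So does a complex $X'$ obtained by removing at most $t/4$ soft squares. The nearest point projection $\pi:X'\to M'$ is continuous. Pull back the orientation character of $M'$ to a class in $H^1(X';\mathbb F_2)$.

This class equals $1$ on $\zeta$. Indeed, for $x\in\zeta$ and a unit vector $u\in T_xM^\circ$, the set $M^\circ$ contains a point $x+\sqrt\beta\,u+O(\beta)$. Applying (R1) to the projections of this point and of $x$ gives $\mathbf d(u,T_{\pi(x)}M')\le CA\sqrt\beta$. So orthogonal projection is an isomorphism from $TM^\circ$ to $\pi^*TM'$ along $\zeta$.

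We obtain a solution of the normal form with at most $t/4$ nonzero slack variables. Hence, for a system of the second kind, every such $M'$ has cost greater than $\beta^2t/4$.

Choose $\eta\le\beta^2/(4Ab)$. Normalize the weights, and scale the construction by an inverse polynomial factor so that it lies in the unit ball. Let $V$, $\tau$ and $\epsilon$ be the rescaled values of the volume bound, $\tau_0$ and $\eta tb$. Then $V$, $1/\tau$ and $1/\epsilon$ are polynomially bounded, and the distribution can be sampled efficiently. A test with gap $A$ distinguishes the two kinds of systems. ∎

## 11. Conclusion

In the range of Theorem 2, testing the manifold hypothesis and producing a manifold takes
$$\Theta\Big(\frac V{\tau^d\epsilon}+\frac V{\tau^{d/2}\epsilon^{d/4}}+\frac{\ln(1/\delta)}\epsilon\Big)$$
samples. It can be done in polynomial time for fixed $V$ and $\tau$. For $d\ge6$, it cannot be done in fully polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

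Three questions are not settled here. For tests that only answer yes or no, our bounds differ by a factor of at most $C\ln S$. For additive fitting, they differ by a power of $\ln T$. For $d\le5$, we do not know whether a fully polynomial test exists.
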